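\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Tubes and Slices for Non-Smooth Proper Actions on Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous proper action of a Lie group by $C^k$ diffeomorphisms of a
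Banach manifold, $1\le k\le\infty$, is shown to be $C^k$ conjugate, near
every orbit, to a fiberwise linear action. In particular, every point has a
$C^k$ slice. No differentiability in the group variable is assumed. We
determine exactly when the orbit type sets and their quotients are
differentiable manifolds, and work this out for an ideal fluid in a ball.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the \textit{slice theorem} and the
\textit{tube theorem} for proper actions that are only continuous in the group
variable, and to deduce the structure of their \textit{orbit type sets} and
\textit{orbit spaces}.

Let a finite dimensional Lie group $G$ act continuously and properly on a
manifold $Q$ by diffeomorphisms. Write $G_q$ for the isotropy group of $q$,
$Q^H$ for the fixed point set of a subgroup $H$, and
\[
Q_H:=\{q\mid G_q=H\},\qquad Q_{(H)}:=\{q\mid G_q\text{ is conjugate to }H\}.
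\]
If $\dim Q<\infty$, the action is automatically smooth \cite{BM}. Each orbit
then has a neighborhood equivariantly diffeomorphic to a vector bundle over
it \cite{Pa}, and $Q_H$, $Q_{(H)}$, and $Q_{(H)}/G$ are smooth manifolds. In
infinite dimensions automatic smoothness fails in the most common examples,
such as reparametrizations of Sobolev maps or isometries acting on the
velocity fields of a fluid. A typical orbit is then not differentiable, so
there is no tangent space to which a slice could be transverse.

\medskip
\noindent\textbf{Earlier work.}
The slices of Palais \cite{Pa} exist for continuous actions, but are only
topological spaces. Gay-Balmaz and Ratiu \cite{GR} obtain slices that are
submanifolds. They assume that $Q=Q^s$ belongs to a chain
$\{Q^s\mid s>s_0\}$ of Banach manifolds with a weak Riemannian metric, that
the orbits in $Q^s$ are $C^1$ in $Q^{s-1}$, and that $s>s_0+1$. Their product
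chart around the slice is a homeomorphism, and they leave open whether
$Q^s_{(H)}$ is a submanifold. Bettiol, Piccione, and Siciliano
\cite[Theorem 3.4]{BPS} need no chain, but require an invariant connection and
a point with differentiable orbit. Zhou \cite{Zh} constructs slices for
sc-smooth actions of compact groups with finite isotropy, at smooth points and
after a shift of two levels. Chen, Li, and Wang \cite{CLW} treat the
reparametrization action of $PSL(2,\mathbb C)$. The theory of Diez and Rudolph
\cite{DR} allows infinite dimensional groups, and concerns jointly smooth
actions.

\medskip
\noindent\textbf{Results.}
We assume only that the action is continuous and proper and that each group
element acts by a $C^k$ map, $1\le k\le\infty$.
\begin{enumerate}
\item[(i)] \textit{Every} point $q$ has an invariant neighborhood that is
equivariantly $C^k$ \textit{diffeomorphic} to the unit ball bundle of a smooth
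Banach vector bundle over $G/G_q$, on which $G$ acts linearly in the fibers.
The fiber through $q$ is a $C^k$ slice. Properness is needed only at $q$, and
there it is also necessary (Theorem \ref{main}).
\item[(ii)] $Q_{(H)}$ is always a locally flat topological submanifold. It is
a $C^1$ submanifold if and only if a certain explicit subgroup $A_H\subset G$
acts differentiably on the points of $Q_H$, and then it is $C^k$
(Theorem \ref{types}). A similar criterion holds for $Q_{(H)}/G$
(Theorem \ref{quot}).
\item[(iii)] For the divergence free $H^s$ vector fields on the ball in
$\mathbb R^3$, every orbit type set other than the two extreme ones is
\textit{nowhere} a $C^1$ submanifold (Theorem \ref{ball}). So the question
left open in \cite{GR} has a negative answer, in the setting of that paper's
own application.
\end{enumerate}
Along the way we prove a nonlinear version of G{\aa}rding's theorem \cite{Ga}:
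the points with $C^k$ orbit are dense, even if the action is not proper.

Several of the tools are classical. The category argument of Section 2 goes
back to Montgomery \cite{Mo} and to Chernoff and Marsden \cite{CM}. Mapping a
$G$-space into a space of functions on $G$, and building slices from
convolutions, are ideas of Gleason, Mostow, and Palais \cite{Gl,Mos,Pa}.
Smoothing an idempotent by functional calculus is standard in $K$-theory; see
\cite{Bos}. The observation on which the paper rests is that the tangent
spaces of the embedded manifold are the ranges of equivariant projections that
vary continuously \textit{in operator norm}. These projections can therefore
be smoothed, although the action cannot.

Section 2 collects the regularity that an action has automatically. Section 3
linearizes actions that are already fibered over $G/H$. Section 4 constructs
such a fibration and proves the main theorem. Orbit types are studied in
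Section 5 and fluids in Section 6.

\section{Non-smooth actions and their derivatives}

Fix $1\le k\le\infty$. Manifolds are Hausdorff, have no boundary, and are
modeled on Banach spaces; the fluid domain of Section 6 is the only one allowed
a boundary. Derivatives are in the sense of Fr\'echet. An \textbf{action by
$C^k$ diffeomorphisms} of a finite dimensional Lie group $G$ on a $C^k$
manifold $Q$ is a continuous action
\[
\Phi:G\times Q\longrightarrow Q,\qquad \Phi(g,x)=\Phi_g(x)=gx,
\]
such that every $\Phi_g$ is $C^k$. Each level $Q^s$, $s>s_0$, of an action in
\cite{GR} is an example, with $k=\infty$. We write $e^\xi$ for $\exp\xi$. We
shall often use that a fixed point of a compact subgroup $H$ has a basis of
$H$-invariant open neighborhoods.

\begin{lemma}\label{equi}
Let $\theta$ be a $C^k$ map from a neighborhood of $g_0x_0$ to a Banach space
$E'$, and put $\theta_g:=\theta\circ\Phi_g$. In any chart at $x_0$, and for
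every finite $j$ with $1\le j\le k$:
\begin{enumerate}
\item[\rm(a)] $\|D^j\theta_g(x)\|$ is bounded for $(g,x)$ near $(g_0,x_0)$;
\item[\rm(b)] $\|D^j\theta_g(x)-D^j\theta_g(x_0)\|\to0$ as $(g,x)\to(g_0,x_0)$;
\item[\rm(c)] $g\mapsto D^j\theta_g(x_0)(v_1,\dots,v_j)$ is continuous at
$g_0$, for all $v_1,\dots,v_j$.
\end{enumerate}
\end{lemma}
\pf Let $\varphi$ be the chart and $B_r$ the open ball of radius $r$ about
$x_0$ in it. For $g$ in an open neighborhood $O$ of $e$, the maps
$\varphi_g:=\varphi\circ\Phi_g$ are defined on a fixed ball. For large $n$ let
$Z_{m,n}$ be the set of $g\in O$ such that
\[
\|D^i\varphi_g(x)\|\le n,\qquad
\|D^i\varphi_g(x)-D^i\varphi_g(y)\|\le 1/m
\qquad(1\le i\le j,\ x,y\in B_{1/n}).
\]
With $\Delta_vf(x):=f(x+v)-f(x)$, every $C^i$ map $f$ satisfies
\begin{equation}\label{diff}
\Delta_{v_1}\cdots\Delta_{v_i}f(x)=
\int_{[0,1]^i}D^if\Big(x+\sum_l t_lv_l\Big)(v_1,\dots,v_i)\,dt .
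\end{equation}
Hence the bounds defining $Z_{m,n}$ are equivalent to the same bounds,
multiplied by $\prod\|v_l\|$, for the differences
$\Delta_{v_1}\cdots\Delta_{v_i}\varphi_g$ over parallelepipeds in $B_{1/n}$.
These differences are continuous in $g$, so $Z_{m,n}$ is closed in $O$. For
each $m$ the sets $Z_{m,n}$ cover $O$. By Baire's theorem there is a point
$g_1\in\bigcap_m\bigcup_n\operatorname{int}Z_{m,n}$. Thus (a) and (b) hold for
$\varphi$ at $(g_1,x_0)$, for all orders up to $j$.

Now write $\theta_g=\Theta\circ\varphi_{g'}$, where $g':=g_1g_0^{-1}g$ and
$\Theta:=\theta\circ\Phi_{g_0g_1^{-1}}\circ\varphi^{-1}$ is a fixed $C^k$ map.
By the chain rule, $D^j\theta_g(x)$ is a polynomial in the
$D^i\varphi_{g'}(x)$ and the $D^i\Theta(\varphi_{g'}(x))$, $i\le j$. The
latter are norm continuous in $(g',x)$. This gives (a) and (b) for $\theta$.

Finally, let $\varepsilon>0$. By (b) and \eqref{diff}, for a small fixed $t>0$
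the continuous function
$g\mapsto t^{-j}\Delta_{tv_1}\cdots\Delta_{tv_j}\theta_g(x_0)$ is within
$\varepsilon$ of the function in (c) on a neighborhood of $g_0$. This proves
(c). \qed

\begin{lemma}\label{curry}
Let $K\subset G$ be compact, let $W\subset Q$ be open, and let $\theta$ be an
$E'$-valued $C^k$ map on an open set containing $KW$. Then
\[
W\longrightarrow C(K,E'),\qquad x\longmapsto\big(g\mapsto\theta(gx)\big)
\]
is $C^k$ for the supremum norm, and its derivatives are computed pointwise in
$g$.
\end{lemma}
\pf The map is continuous because $K$ is compact. Work in a chart. By (a) and
(c), $L_j(x):=(g\mapsto D^j\theta_g(x))$ is a bounded $j$-linear map with
values in $C(K,E')$. By (b) and the compactness of $K$, it is norm continuous
in $x$. For $0\le j<k$ we have, pointwise in $g$,
\[
L_j(x+v)-L_j(x)-L_{j+1}(x)v=\int_0^1\big(L_{j+1}(x+tv)-L_{j+1}(x)\big)v\,dt .
\]
The right side is $o(\|v\|)$ uniformly in $g$, so $DL_j=L_{j+1}$. \qed

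\section{Linear models and fibered actions}

Let $H\subset G$ be a compact subgroup and $o:=eH\in G/H$. We shall use the
following fact. If two projections $P,P'$ of a Banach space are close in norm,
then $P'P+(1-P')(1-P)$ is invertible and intertwines them. In particular, $P'$
maps the range of $P$ isomorphically onto the range of $P'$.

\begin{definition}
A \textbf{linear model} over $G/H$ consists of a strongly continuous isometric
representation of $G$ on a Banach space $\cE$ and a bounded projection $P$ of
$\cE$, commuting with $H$, such that $P(go):=gPg^{-1}$ is a $C^\infty$
function on $G/H$ for the operator norm. We put
\[
\cN:=\{(b,v)\in G/H\times\cE\mid P(b)v=v\},\qquad
\cB:=\{(b,v)\in\cN\mid\|v\|<1\}.
\]
\end{definition}

The set $\cN$ is a smooth vector bundle over $G/H$. Near $o$ it has the
$H$-equivariant trivialization
\begin{equation}\label{triv}
(b,v)\longmapsto(b,P(b)v),\qquad v\in\cN_o=P\cE .
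\end{equation}
The group acts on $\cN$ by $g(b,v):=(gb,gv)$. This action is continuous, and
each $g$ is a smooth vector bundle automorphism. As a topological $G$-space,
$\cN$ is $G\times_H\cN_o$. Its differentiable structure is in general a
different one, since $G\times\cN\to\cN$ need not be $C^1$.

\begin{proposition}\label{fibered}
Let $G$ act on $X$ by $C^k$ diffeomorphisms, let $p:X\to G/H$ be an
equivariant $C^k$ submersion, and let $x_0\in X_o:=p^{-1}(o)$ be fixed by $H$.
Then $x_0$ has arbitrarily small $H$-invariant open neighborhoods $S$ in $X_o$
with the following property. The set $GS$ is open, and there are a linear
model and an equivariant $C^k$ diffeomorphism $\Psi:GS\to\cB$ covering the
identity of $G/H$.
\end{proposition}
\pf If $S\subset X_o$ is open, so is $GS$. Indeed, near $X_o$ we can write
$p(x)=s(x)o$ with $s$ continuous and $s=e$ on $X_o$, and then
$s(x)^{-1}x\in S$ for $x$ near $S$. The rest of the proof has four steps.

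\medskip
\noindent(1) \textit{A map into a representation.}
Choose a chart of the form $(p,\varphi)$ on a neighborhood $W$ of $x_0$, where
$\varphi$ takes values in a Banach space $V$. For $x\in W$, the derivative
$D\varphi(x)$ maps the vertical space $\mathcal V_x:=\ker Dp(x)$
isomorphically onto $V$. Let $\kappa_x:V\to\mathcal V_x$ be the inverse.

Choose an $H$-invariant open neighborhood $W_0$ of $x_0$ in $X_o$ and a
function $\chi\in C_c^\infty(G/H)$ with $\chi(o)\neq0$, such that the compact
set $K:=\{g\mid go\in\supp\chi\}$ satisfies $KW_0\subset W$. Let $dg$ be a
right Haar measure, scaled so that $\int\chi(go)^2dg=1$. We replace $X$ by
$GW_0$, and $W$ by its intersection with this set. Then
$p^{-1}(\supp\chi)=KW_0\subset W$, so $\theta:=(\chi\circ p)\,\varphi$,
extended by zero, is $C^k$ on $X$.

Let $\cE:=C_0(G,V)$ be the space of continuous functions vanishing at
infinity, with the representation $(a\phi)(g):=\phi(ga)$. Define
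\[
J:X\longrightarrow\cE,\qquad J(x)(g):=\theta(gx).
\]
This map is equivariant. Locally in $x$, the supports of the $J(x)$ lie in a
fixed compact set. Hence $J$ is $C^k$ by Lemma \ref{curry}.

\medskip
\noindent(2) \textit{A norm continuous family of projections.}
For $x\in X$ define $\Lambda_x:\cE\to\mathcal V_x$ by
\[
\Lambda_x\phi:=\int_G\chi(gp(x))\;T\Phi_{g^{-1}}\big(\kappa_{gx}\phi(g)\big)\,dg .
\]
The integrand has compact support and is continuous by Lemma \ref{equi}, which
also shows that $\Lambda_x$ is bounded. For $v\in\mathcal V_x$ we have
$(DJ(x)v)(g)=\chi(gp(x))\,D\varphi(gx)T\Phi_gv$. Therefore
\[
\Lambda_xDJ(x)v=\Big(\int_G\chi(gp(x))^2\,dg\Big)v=v .
\]
So $DJ(x)$ embeds $\mathcal V_x$ in $\cE$, and $P_x:=DJ(x)\Lambda_x$ is a
projection onto the image. The substitution $g\mapsto ga$ gives
$\Lambda_{ax}(a\phi)=T\Phi_a\Lambda_x\phi$, whence $P_{ax}=aP_xa^{-1}$.

In the chart $(p,\varphi)$, and for $x$ near $x_0$, the kernel of $\Lambda_x$
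is
\[
\chi(gp(x))\;\partial_V(\varphi\circ\Phi_{g^{-1}})(gx)\in L(V).
\]
It vanishes for $g$ outside a small compact neighborhood $K'$ of $K$. Apply
(a) and (b) of Lemma \ref{equi} at the points $(g_1^{-1},g_1x_0)$,
$g_1\in K'$. They show that, as $x\to x_0$, this kernel converges in operator
norm, uniformly on $K'$, to its value at $x_0$. Thus $x\mapsto P_x$ is norm
continuous at $x_0$. Consequently $P_{x_0}$ commutes with $H$, and
$a\mapsto aP_{x_0}a^{-1}=P_{ax_0}$ is norm continuous.

\medskip
\noindent(3) \textit{Smoothing.}
Suppose that $G$ acts by linear isometries on a Banach space, and that $z$ is
an $H$-fixed vector with continuous orbit map. Let $\rho\in C_c^\infty(G)$ be
a left $H$-invariant probability density for a left Haar measure $da$. Then
$\rho*z:=\int\rho(a)\,az\,da$ is $H$-fixed and has a smooth orbit map, and
$\rho*z\to z$ as $\supp\rho$ shrinks to $H$.

Apply this to $z=P_{x_0}$, with $G$ acting on $L(\cE)$ by conjugation, and put
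$R:=\rho*P_{x_0}$. When $R$ is close to $P_{x_0}$, the binomial series defines
\[
P:=\tfrac12+\big(R-\tfrac12\big)\big(1+4(R^2-R)\big)^{-1/2}.
\]
Since $(2R-1)^2=1+4(R^2-R)$, the operator $P$ is a projection. The map
$R\mapsto P$ is analytic, commutes with conjugation, and fixes $P_{x_0}$.
Hence $(\cE,P)$ is a linear model, and we may take $P$ so close to $P_{x_0}$
that $P:P_{x_0}\cE\to P\cE$ is an isomorphism.

\medskip
\noindent(4) \textit{The diffeomorphism.}
The map
\[
\Psi_1:X\longrightarrow\cN,\qquad\Psi_1(x):=\big(p(x),P(p(x))J(x)\big)
\]
is equivariant and $C^k$. Its derivative along the fiber at $x_0$ is the
isomorphism $P\,DJ(x_0):\mathcal V_{x_0}\to\cN_o$. So there are arbitrarily
small $H$-invariant open neighborhoods $S_1$ of $x_0$ in $X_o$ that $\Psi_1$
maps diffeomorphically onto a ball in $\cN_o$, of some radius $2r$, centered
at the $H$-fixed vector $v_0:=PJ(x_0)$. On $GS_1$ the map $\Psi_1$ is
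injective, because it is injective on each fiber. It is a local diffeomorphism
at the points of $S_1$, hence on $GS_1$ by equivariance.

It remains to recenter the ball. Take a second density $\rho'$ such that
$w:=P(\rho'*v_0)$ satisfies $\|w-v_0\|<r$. The vector $w$ is $H$-fixed, and
$gw=P(go)\,g(\rho'*v_0)$ is smooth in $g$. Hence
$(go,v)\mapsto(go,(v-gw)/r)$ is an equivariant diffeomorphism of $\cN$. Let
$\Psi$ be its composition with $\Psi_1$, and put
$S:=S_1\cap\Psi^{-1}(\cB)$. \qed

The following consequence extends the theorems of Bochner \cite{Bo} and
G{\aa}rding \cite{Ga}. For chains, the first assertion is
\cite[Lemma 3.2]{GR}.

\begin{corollary}\label{garding}
Let $G$ act on $Q$ by $C^k$ diffeomorphisms, not necessarily properly, and let
$H$ be a compact subgroup fixing $q$. Then $H$ acts linearly in some $C^k$
chart around $q$. Moreover, every neighborhood of $q$ contains an $H$-fixed
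point $q'$ whose orbit map $g\mapsto gq'$ is $C^k$. In particular, the points
with $C^k$ orbit map are dense in $Q$.
\end{corollary}
\pf Apply Proposition \ref{fibered} to the diagonal action on $X=G/H\times Q$,
with $x_0=(o,q)$. The chart is $\Psi|_S$. Define $q'$ by
$(o,q')=\Psi^{-1}(o,0)$. Then $(go,gq')=\Psi^{-1}(go,0)$ is $C^k$ in $g$. For
the last assertion take $H=\{e\}$. \qed

\section{The tube theorem and the slice theorem}

We say that the action is \textbf{proper at $q$} if $(g_n)$ has a convergent
subsequence whenever $x_n\to q$ and $g_nx_n\to q$. This forces $G_q$ to be
compact, and it holds at every point of a proper action. Slices are understood
as in \cite[Definition 3.1]{GR}.

\begin{definition}
Let $H:=G_q$. A \textbf{$C^k$ slice} at $q$ is a $C^k$ submanifold $S\ni q$
such that {\rm(S1)} $HS=S$; {\rm(S2)} $gS\cap S=\varnothing$ for $g\notin H$;
{\rm(S3)} for some local section $s$ of $G\to G/H$ near $o$, the map
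$(b,x)\mapsto s(b)^{-1}x$, $x\in S$, is a homeomorphism onto a neighborhood of
$q$.
\end{definition}

In view of Proposition \ref{fibered}, the task is to construct an equivariant
submersion onto $G/H$. As in \cite{GR}, we do so with the implicit function
theorem. The difficulty is to find a function to which it applies. Since the
orbit is not differentiable, nondegeneracy along the orbit and surjectivity of
the derivative are two separate conditions.

\begin{proposition}\label{submersion}
Let $G$ act on $Q$ by $C^k$ diffeomorphisms, properly at $q$, and let
$H:=G_q$. Then there are an invariant open neighborhood $X$ of $q$ and an
equivariant $C^k$ submersion $p:X\to G/H$ with $p(q)=o$.
\end{proposition}
\pf Fix an $\Ad_H$-invariant inner product on $\mathfrak g$. Let $\fm$ be the
orthogonal complement of the Lie algebra $\mathfrak h$ of $H$, and let
$E:=T_qQ$.

\medskip
\noindent(1) \textit{There is an injective $H$-equivariant linear map
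$\iota:\fm\to E$.}
Choose $r>0$ such that $e^\zeta\notin H$ for all $\zeta\in\fm$ with
$|\zeta|=r$. By compactness, $e^\zeta x\ne x$ for these $\zeta$ and all $x$
near $q$. Take such an $x=q'$ as in Corollary \ref{garding}, inside the chart
in which $H$ is linear. The derivative $\fm\to T_{q'}Q$ of the orbit map is
$H$-equivariant. If it vanishes on $\xi$, then
$\frac d{dt}e^{t\xi}q'=0$ for all $t$ by the group law, so $e^{t\xi}q'=q'$ and
$\xi=0$. Finally, the chart identifies the $H$-modules $T_{q'}Q$ and $E$.

\medskip
\noindent(2) \textit{A space of functions.}
Let $\varphi$ be an $E$-valued chart at $q$ with $D\varphi(q)=I$. Choose a
relatively compact open set $O=OH\supset H$ in $G$ and an $H$-invariant open
neighborhood $W$ of $q$ such that $\overline OW$ lies in the domain of
$\varphi$. Let $dg$ be a right Haar measure, and let $\mathcal F$ be the vector
space of the maps $f:W\to\fm$ of the form
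\[
f(x)=\int_G\lambda(g)\big(\varphi(gx)-\varphi(gq)\big)\,dg,\qquad
\lambda\in C_c^\infty(O,L(E,\fm)).
\]
For $a$ near $e$, the value $f(ax)$ differs by a constant from
$\int\lambda(ga^{-1})\varphi(gx)\,dg$. By Lemma \ref{curry}, this is $C^k$
\textit{jointly} in $(a,x)$. So we can define two endomorphisms of $\fm$,
depending linearly on $f$, by
\[
\alpha(f)\xi:=\frac d{dt}\Big|_{t=0}f(e^{t\xi}q),\qquad
\beta(f):=Df(q)\circ\iota .
\]
The average $\bar f(x):=\int_H\Ad_h^{-1}f(hx)\,dh$ is $H$-equivariant. It
belongs to $\mathcal F$, with kernel $\int_H\Ad_h^{-1}\lambda(gh^{-1})\,dh$.
Moreover $\alpha(\bar f)=\int_H\Ad_h^{-1}\alpha(f)\Ad_h\,dh$, and the same
formula holds for $\beta$.

\medskip
\noindent(3) \textit{There is an equivariant $f\in\mathcal F$ with both
$\alpha(f)$ and $\beta(f)$ invertible.}
Consider the linear forms on $\fm$ given by
\[
\xi\longmapsto\frac d{dt}\Big|_{t=0}\int_G\rho(g)\,
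\nu\big(\varphi(ge^{t\xi}q)\big)\,dg,
\qquad\rho\in C_c^\infty(O),\ \nu\in E^*.
\]
Suppose that they all vanish on $\xi$. Applying this to the right translates
of $\rho$, we see that the integral is constant for $|t|<t_0$, with the same
$t_0$ for all $\rho$ supported near $e$. Letting $\rho$ tend to the Dirac mass
at $e$ gives $e^{t\xi}q=q$, so $\xi=0$. The forms therefore span $\fm^*$, and
some $f_1\in\mathcal F$ has $\alpha(f_1)=I$.

Next choose $\nu\in L(E,\fm)$ with $\nu\iota=I$, and let $f_2$ have the kernel
$\rho\,\nu$, where $\rho$ is a probability density concentrated near $e$. By
Lemma \ref{equi}(c) we can arrange that $\|\beta(f_2)-I\|<1$.

Averaging preserves both properties, so we may assume that $f_1$ and $f_2$ are
equivariant. The polynomials $\det\alpha(f_1+tf_2)$ and $\det\beta(f_1+tf_2)$
in $t$ are both nonzero. Hence $f:=f_1+tf_2$ works for all but finitely many
$t$.

\medskip
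\noindent(4) \textit{The submersion.}
By the implicit function theorem there is an $\fm$-valued $C^k$ map $\sigma$
such that, for small $\xi\in\fm$ and $x$ near $q$,
\begin{equation}\label{ift}
f(e^{-\xi}x)=0\iff\xi=\sigma(x).
\end{equation}
Since $D\sigma(q)=\alpha(f)^{-1}Df(q)$ is onto, $\sigma$ is a submersion near
$q$. Put $S:=f^{-1}(0)\cap W_1$, where $W_1$ is a small $H$-invariant open
neighborhood of $q$. Then $HS=S$.

We claim that (S2) holds if $W_1$ is small enough. Otherwise there are zeros
$x_n\to q$ and $y_n=g_nx_n\to q$ of $f$, with $g_n\notin H$. By properness at
$q$, a subsequence of $(g_n)$ converges, necessarily to a point of $H$. Along
it, $g_n=e^{\xi_n}h_n$ with $h_n\in H$ and $\xi_n\to0$ in $\fm$. Now
$f(e^{-\xi_n}y_n)=f(h_nx_n)=0$ and $f(y_n)=0$. By \eqref{ift},
$\xi_n=\sigma(y_n)=0$. Thus $g_n\in H$, a contradiction.

Hence $p(gx):=go$, $x\in S$, is a well defined equivariant map on $X:=GS$. For
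$y$ near a point of $S$, \eqref{ift} gives $e^{-\sigma(y)}y\in S$. So $y\in X$
and $p(y)=e^{\sigma(y)}o$. This shows that $X$ is a neighborhood of $S$ and
that $p$ is a $C^k$ submersion near $S$. Applying the diffeomorphisms $\Phi_g$
completes the proof. \qed

\begin{theorem}\label{main}
{\rm(Tube and slice theorem)} Let a finite dimensional Lie group $G$ act on a
Banach manifold $Q$ by $C^k$ diffeomorphisms, $1\le k\le\infty$. Let $q\in Q$
and $H:=G_q$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The action is proper at $q$.
\item[\rm(ii)] $H$ is compact, and there are an invariant open neighborhood
$U$ of $q$, a linear model over $G/H$, and an equivariant $C^k$ diffeomorphism
$\Psi:U\to\cB$ with $\Psi(q)$ in the fiber $\cB_o$.
\end{enumerate}
In this case $S:=\Psi^{-1}(\cB_o)$ is a $C^k$ slice at $q$, of codimension
$\dim G/H$, and is $H$-equivariantly diffeomorphic to a ball in a
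representation of $H$. One can choose $\Psi$ with $\Psi(q)=(o,0)$ if and only
if the orbit map of $q$ is $C^k$.
\end{theorem}
\pf Propositions \ref{submersion} and \ref{fibered} show that (i) implies
(ii). Assume (ii), and let $p:U\to G/H$ be the composition of $\Psi$ with the
bundle projection. If $x_n\to q$ and $g_nx_n\to q$, then $p(x_n)\to o$ and
$g_np(x_n)\to o$. Since $G$ acts properly on $G/H$, (i) follows.

Conditions (S1) and (S2) hold because $S=p^{-1}(o)$ and $p$ is equivariant.
For (S3) take $s(e^\xi o):=e^\xi$, with $\xi\in\fm$ small. The map
$(\xi,x)\mapsto e^{-\xi}x$ has a continuous inverse, defined on an open set:
$\xi$ is recovered from $p(e^{-\xi}x)=e^{-\xi}o$, and then so is $x$.

If $\Psi(q)=(o,0)$, then $gq=\Psi^{-1}(go,0)$ is $C^k$ in $g$. Conversely, if
the orbit map is $C^k$, then $go\mapsto\Psi(gq)$ is an equivariant $C^k$
section of $\cN$. Subtract it from $\Psi$, restrict to a smaller ball bundle,
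and rescale. \qed

\begin{remark}\rm
The two remaining hypotheses cannot be dropped. Bing \cite{Bi} found a space
$D$ that is not a manifold although $D\times\mathbb R\cong\mathbb R^4$. This
gives a free proper action of $\mathbb R$ by homeomorphisms of $\mathbb R^4$
that has no manifold slice at some point, so the slice theorem fails for
$k=0$. Next, as in \cite{DR}, let the Banach Lie group $c_0$ act on
$\ell^\infty$ by translations. This action is smooth, free, and proper. The
derivative of an equivariant $C^1$ map to $c_0$ would be a bounded projection
of $\ell^\infty$ onto $c_0$, and there is none. So the theorem fails for
infinite dimensional $G$.
\end{remark}

\section{Regularity of the orbit type sets and of the orbit space}

In this section the action is proper and $H$ is an isotropy subgroup, with
normalizer $N(H)$. Given $q\in Q_H$, we use Theorem \ref{main} to identify a
neighborhood $U$ of $q$ with $\cB$. We write $p:U\to G/H$ for the projection
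and $F:=(\cN_o)^H$. This subspace of $\cN_o$ is complemented, by averaging
over $H$.

The isotropy group of $(o,v)$ is contained in $H$, and a compact Lie group is
not conjugate to a proper subgroup of itself. Therefore
\begin{equation}\label{local}
\begin{aligned}
U\cap Q_{(H)}&=\{(go,gv)\mid g\in G,\ v\in F,\ \|v\|<1\},\\
U\cap Q_H=U\cap Q^H&=U\cap Q_{(H)}\cap p^{-1}(N(H)/H).
\end{aligned}
\end{equation}

\begin{theorem}\label{top}
The set $Q_H$ is open in $Q^H$ and is a $C^k$ submanifold of $Q$. The set
$Q_{(H)}$ is a locally flat topological submanifold of $Q$. The natural map
$Q_H/N(H)\to Q_{(H)}/G$ is a homeomorphism of topological Banach manifolds,
modeled near the orbit of $q$ on $F$.
\end{theorem}
\pf In the $H$-equivariant trivialization \eqref{triv}, the fixed point set is
$(N(H)/H)\times F$. With \eqref{local} this gives the first assertion. In the
topological trivialization $(\xi,v)\mapsto(e^\xi o,e^\xi v)$, the pair
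$(Q,Q_{(H)})$ becomes an open piece of $(\fm\times\cN_o,\fm\times F)$. Finally,
the natural map is bijective, and by \eqref{local} the unit ball of $F$ maps
homeomorphically onto an open subset of each of the two quotients. \qed

To decide when these manifolds are differentiable we need a lemma. It adapts
the usual proof that a norm continuous representation is smooth. Lie subgroups
are not assumed closed, and carry their own Lie group topology.

\begin{lemma}\label{normcont}
Let $A\subset G$ be a connected Lie subgroup normalized by $H$. Suppose that
$\|(a-1)|_F\|\to0$ as $a\to e$ in $A$. Then $\Phi:A\times Q_H\to Q$ is $C^k$
near $A\times\{q\}$.
\end{lemma}
\pf A left Haar measure on $A$ is invariant under conjugation by the compact
group $H$. Let $\rho$ be a smooth probability density on $A$ with the same
invariance, supported near $e$, and put $R:=\int_A\rho(a)\,a\,da\in L(\cE)$.
Then $R$ commutes with $H$, and $a\mapsto aR$ is smooth in operator norm. The
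operator $PR$ maps $F$ into $F$. If the support of $\rho$ is small, $PR|_F$ is
close to the identity, hence invertible. Thus
\[
a|_F=aPR\,(PR|_F)^{-1}=P(ao)\,(aR)\,(PR|_F)^{-1}
\]
is a smooth function of $a$ with values in $L(F,\cE)$. By \eqref{triv}, the
points of $Q_H$ near $q$ are parametrized as $(b,P(b)v)$, with $b\in N(H)/H$
and $v\in F$. The image of such a point under $a$ is $(ab,P(ab)\,av)$, which
is smooth in $(a,b,v)$. \qed

Let $\mathfrak a_H$ be the ideal of $\mathfrak g$ generated by the vectors
$\xi-\Ad_h\xi$, where $\xi\in\mathfrak g$ and $h\in H$. Let $A_H$ be the
corresponding connected Lie subgroup. It is normalized by $H$.

\begin{theorem}\label{types}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $Q_{(H)}$ is a $C^1$ submanifold of $Q$.
\item[\rm(b)] $Q_{(H)}$ is a $C^k$ submanifold of $Q$.
\item[\rm(c)] $\Phi:A_H\times Q_H\to Q$ is $C^1$.
\item[\rm(d)] $\Phi:A_H\times Q_H\to Q$ is $C^k$.
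\end{enumerate}
\end{theorem}
\pf Clearly (b) implies (a), and (d) implies (c).

\medskip
\noindent\textit{(c) implies (a), and (d) implies (b).}
Write $\fm=\fm^H\oplus\fm_1$, where $\fm_1\subset\mathfrak a_H$ is spanned by
the vectors $\xi-\Ad_h\xi$ with $\xi\in\fm$. Identify $T_o(G/H)$ with $\fm$,
so that $T_o(N(H)/H)=\fm^H$. Then $(\xi,b)\mapsto e^\xi b$ is a local
diffeomorphism $\fm_1\times N(H)/H\to G/H$ at $(0,o)$. By \eqref{local}, the
map
\[
c:\fm_1\times Q_H\longrightarrow Q,\qquad c(\xi,x):=e^\xi x
\]
is thus a homeomorphism from a neighborhood of $(0,q)$ onto a neighborhood of
$q$ in $Q_{(H)}$. By hypothesis it is $C^1$, respectively $C^k$. Its
derivative at $(0,q)$ is the inclusion on $T_qQ_H$. It is injective, because
$Dp(q)$ maps $T_qQ_H$ into $\fm^H$, while $Dp(q)Dc(0,q)(\xi,0)=\xi$. Its range
is a finite dimensional extension of a complemented subspace, hence is
complemented. So $Q_{(H)}$ is a submanifold near each $q\in Q_H$, and
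therefore everywhere, by invariance.

\medskip
\noindent\textit{(a) implies (d).}
The set $Y:=U\cap Q_{(H)}$ is a $C^1$ submanifold of $G/H\times\cE$ containing
$G/H\times\{0\}$. So $p|_Y$ is a submersion at $(o,0)$. Its fiber over $o$ is
the unit ball of $F$, whence $T_{(o,0)}Y=T_o(G/H)\times F$. Also
$\{0\}\times gF\subset T_{(go,0)}Y$. The derivative of a $C^1$ parametrization
of $Y$ is norm continuous and locally bounded below. It follows that
\[
\varepsilon(g):=\sup\{\operatorname{dist}(gv,F)\mid v\in F,\ \|v\|\le1\}
\longrightarrow0\qquad\text{as }g\to e .
\]
Put $|g|_F:=\|(g-1)|_F\|$. Since the representation is isometric and $H$ fixes
$F$ pointwise,
\begin{equation}\label{length}
|gg'|_F\le|g|_F+|g'|_F,\qquad
|g^{-1}hg|_F=\|(h-1)g|_F\|\le2\varepsilon(g)\quad(h\in H).
\end{equation}

Given $\delta>0$, choose a symmetric connected open neighborhood $O$ of $e$ in
$G$ on which $\varepsilon\le\delta$. For $g\in O$, $h\in H$, and
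$\xi\in\mathfrak g$, consider the curve
\[
\gamma(t):=(ge^{t\xi})\,h\,(ge^{t\xi})^{-1}\cdot gh^{-1}g^{-1}
=g\,e^{t\xi}e^{-t\Ad_h\xi}\,g^{-1}.
\]
By \eqref{length}, $|\gamma(t)|_F\le4\delta$ for small $t$. We have
$\gamma(0)=e$, and the left logarithmic derivative of $\gamma$ is
$\Ad_g\Ad_{\exp(t\Ad_h\xi)}(\xi-\Ad_h\xi)\in\mathfrak a_H$. So $\gamma$ is a
smooth curve in $A_H$, with $\dot\gamma(0)=\Ad_g(\xi-\Ad_h\xi)$.

These velocities span $\mathfrak a_H$. Indeed, a linear form that vanishes on
them for all $g\in O$ does so, by analyticity, for all $g$ in the identity
component of $G$. Choose $n:=\dim\mathfrak a_H$ such curves with independent
velocities. The products $\gamma_1(t_1)\cdots\gamma_n(t_n)$, with small $t_i$,
fill a neighborhood of $e$ in $A_H$, and on it $|a|_F\le4n\delta$. Since
$\delta$ is arbitrary, Lemma \ref{normcont} applies at every $q\in Q_H$ and
gives (d). \qed

The failure of quotients to be differentiable has been observed in examples
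\cite{GR,AP,MW}. The general statement is as follows. Let
$\pi:Q_H\to Q_{(H)}/G$ be the projection.

\begin{theorem}\label{quot}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $Q_{(H)}/G$ has a $C^1$ structure making $\pi$ a $C^1$
submersion.
\item[\rm(b)] $Q_{(H)}/G$ has a $C^k$ structure making $\pi$ a $C^k$
submersion.
\item[\rm(c)] $\Phi:N(H)\times Q_H\to Q_H$ is $C^k$.
\end{enumerate}
\end{theorem}
\pf The group $\Gamma:=N(H)/H$ acts freely on $U_H:=U\cap Q_H$, and
$p:U_H\to\Gamma$ is equivariant.

Assume (c). Then $x\mapsto(p(x),p(x)^{-1}x)$ is a $C^k$ diffeomorphism of
$U_H$ onto the product of $\Gamma$ with the unit ball of $F$. Its second
component expresses $\pi$ in a chart of Theorem \ref{top}, and the changes of
charts are restrictions of such maps. This gives (b), which implies (a).

Assume (a). Each $\Gamma$-orbit in $U_H$ is a $C^1$ submanifold, with tangent
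spaces $\ker D\pi$. The map $p$ restricts to a $C^1$ homeomorphism from the
orbit onto $\Gamma$, so the orbit has dimension $\dim\Gamma$. This restriction
has constant rank by equivariance, hence is a diffeomorphism by the rank
theorem. Therefore $(p,\pi):U_H\to\Gamma\times\pi(U_H)$ is a $C^1$
diffeomorphism. It carries the action to left translation, so the action of
$N(H)$ on $Q_H$ is $C^1$. The operator $g|_F$, $g\in N(H)$, is the partial
derivative of $(g,v)\mapsto gv$ with respect to $v\in F$, and so it is norm
continuous in $g$. Lemma \ref{normcont}, applied to the identity component of
$N(H)$, gives (c). \qed

\begin{remark}\rm
Zhou \cite[Remark 2.2]{Zh} asks whether the set of functions in $C^0(S^1)$
with trivial isotropy, divided by the rotations, is an M-polyfold with
sc-smooth projection, for the scale $C^i(S^1)$ and with no shift of levels.
The answer is yes. Take for $\varphi$ a translation in the proof of
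Proposition \ref{submersion}. Then $f$ is affine, so $S$ is open in a closed
affine hyperplane. This hyperplane is the translate of an sc-Banach space by a
smooth function. The map $p$ is smooth on level $0$, hence on every level, and
so it is sc-smooth. Since the action is sc-smooth, so is
$x\mapsto p(x)^{-1}x\in S$. These maps express both the projection and the
changes of charts.
\end{remark}

\section{Application to ideal fluids}

Let $M$ be a compact oriented Riemannian manifold, possibly with boundary, and
let $Iso^+$ be its compact group of orientation preserving isometries. For
$s\ge0$ let $\mathfrak X^s_{div}(M)$ be the closure in $H^s$ of the smooth
divergence free vector fields tangent to the boundary. This is the phase space
of the Euler equations. The group $Iso^+$ acts on it by push forward. The
operators are uniformly bounded and the orbits of smooth fields are
continuous, so the action is continuous. Hence Sections 4 and 5 apply for every
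$s\ge0$, whereas the slices of \cite{GR} require $s>\frac12\dim M+1$.

They also apply to the nonlinear action of $Iso^+$ by conjugation on the group
$\mathcal D^s_\mu(M)$ of volume preserving $H^s$ diffeomorphisms, in the whole
range $s>\frac12\dim M+1$. Indeed, $\mathcal D^s_\mu(M)$ is a topological
group in which left and right translations by smooth elements are smooth
\cite{EM}.

For the unit ball $\mathbb B^3\subset\mathbb R^3$, the criteria of Section 5
can be evaluated completely.

\begin{theorem}\label{ball}
Let $s\ge0$, $Q:=\mathfrak X^s_{div}(\mathbb B^3)$, and $G:=SO(3)$. Let $H$ be
an isotropy subgroup.
\begin{enumerate}
\item[\rm(i)] If $H\ne\{e\}$ and $H\ne G$, then the locally flat submanifold
$Q_{(H)}$ is not a $C^1$ submanifold near any of its points.
\item[\rm(ii)] $Q_{(H)}/G$ has a differentiable structure making
$Q_H\to Q_{(H)}/G$ a submersion if and only if $H$ is not a finite cyclic
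group. Here the trivial group counts as cyclic.
\end{enumerate}
\end{theorem}
\pf Give $Q$ an equivalent $G$-invariant Hilbert norm, and let
$\xi_1,\xi_2,\xi_3$ generate the rotations about the coordinate axes. Let
$\mathcal H_\ell$ be the space of homogeneous harmonic polynomials of degree
$\ell\ge1$. For $Y\in\mathcal H_\ell$, the field $u_Y:=x\times\nabla Y$ is
divergence free and tangent to the boundary, and $Y\mapsto u_Y$ is injective
and equivariant. The value of the Casimir operator on $\mathcal H_\ell$ gives
\begin{equation}\label{casimir}
\sum_{i=1}^3\|\xi_iu_Y\|^2=\ell(\ell+1)\|u_Y\|^2 .
\end{equation}

(i) Since $\mathfrak{so}(3)$ is simple and $H\neq\{e\}$, we have $A_H=G$.
Suppose that $Q_{(H)}$ is a $C^1$ submanifold near one point. Then it is one
inside some invariant open set $Q'$ that meets it. By Theorem \ref{types}
applied to $Q'$, the maps $u\mapsto\xi_iu$ are defined and continuous on
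$Q'_H$, which is a nonempty open subset of the vector space $Q^H$. By linearity
they are bounded on $Q^H$.

On the other hand, $H\ne G$, so $L^2(G/H)$ is infinite dimensional. By
Frobenius reciprocity, $\mathcal H_\ell$ contains a nonzero $H$-fixed vector
for infinitely many $\ell$. This contradicts \eqref{casimir}.

(ii) If $H$ is not finite cyclic, the list of closed subgroups of $SO(3)$ shows
that $N(H)/H$ is finite. Condition (c) of Theorem \ref{quot} then holds. If
$H$ consists of $n\ge1$ rotations about the third axis, then $N(H)$ contains
all rotations about that axis. For $Y=\operatorname{Re}(x_1+ix_2)^{jn}$,
$j\ge1$, we have $u_Y\in Q^H$ and $\|\xi_3u_Y\|=jn\|u_Y\|$. So $\xi_3$ is
unbounded on $Q^H$. As in (i), the action of $N(H)$ on $Q_H$ is not $C^1$, and
Theorem \ref{quot} applies. \qed

For example, $H=SO(2)$ is the isotropy group of a rigid rotation of the fluid.
The velocity fields of this orbit type form a topological submanifold that is
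nowhere $C^1$, although its quotient by $SO(3)$ is a smooth Hilbert manifold.

\end{document}
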